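\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand\ep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\lm{\lambda}
\newcommand\oo{\Omega}
\newcommand\nn{\nabla}
\newcommand\pl{\partial}
\newcommand\yy{\infty}
\newcommand\av[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf Global bounded solutions of the forager-exploiter model}\\[2mm]
{\Large\bf with large data in any dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract.} We study the Neumann problem for
\[
\left\{\begin{array}{l}
u_t=\Delta u-\chi\nn\cdot(u\nn w)+\eta_1(u-u^m),\\[1mm]
v_t=\Delta v-\xi\nn\cdot(v\nn u)+\eta_2(v-v^l),\\[1mm]
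w_t=\Delta w-\lm(u+v)w-\mu w+r(x,t)
\end{array}\right.
\]
in a smooth bounded domain of $\mathbb R^n$, $n\ge2$, with $\eta_1,\eta_2\ge0$ and $m,l>1$. Let $M_1,M_2,Q$ be the elementary bounds for $\int u$, $\int v$ and $\sup w$. With or without growth sources, and for data and parameters in any given bounded set, we prove that the classical solution is global and bounded if the single product $\chi\xi\lm QM_1M_2$ is small. If $\eta_2>0$ and $l\ge3$, no smallness is needed: all solutions are global and bounded, in every dimension and even if the foragers are not damped. The same is true if $\eta_2>0$ and $l>n/2+1$. It is also true for every $l>2$ if $\eta_2>0$ and $\chi Q<\pi$, and for $(m-1)(l-2)>1$ if $\eta_1,\eta_2>0$.
\end{quote}

\section{Introduction}

The subject of this paper is the taxis cascade
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
u_t=\Delta u-\chi\nn\cdot(u\nn w)+\eta_1(u-u^m),&x\in\oo,\ t>0,\\[1mm]
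v_t=\Delta v-\xi\nn\cdot(v\nn u)+\eta_2(v-v^l),&x\in\oo,\ t>0,\\[1mm]
w_t=\Delta w-\lm(u+v)w-\mu w+r(x,t),&x\in\oo,\ t>0,\\[1mm]
\pl_\nu u=\pl_\nu v=\pl_\nu w=0,&x\in\pl\oo,\ t>0,\\[1mm]
(u,v,w)(x,0)=(u_0,v_0,w_0)(x),&x\in\oo,
\end{array}\right.
\end{equation}
which goes back to Tania et al.\ \cite{Tania}. Foragers of density $u$ climb the gradient of a nutrient $w$, exploiters of density $v$ climb the gradient of $u$, and both consume the nutrient. The domain $\oo\subset\mathbb R^n$ is bounded and smooth, $\chi,\xi,\lm,\mu>0$, $\eta_1,\eta_2\ge0$, $m,l>1$, and
\[
0\le r\in C^1(\bar\oo\times[0,\yy))\cap L^\yy(\oo\times(0,\yy)).
\]

For $\eta_1=\eta_2=0$, Tao and Winkler \cite{TW} settled the one-dimensional problem with constant $r$, and Winkler \cite{W19} constructed generalized solutions in any dimension under a condition on $w_0$ and $r$. Black \cite{Black} obtained generalized solutions of the planar problem with sources. Global bounded classical solutions for $n\ge2$ were found by Wang and Wang \cite{WW} in four situations:
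\begin{itemize}\setlength\itemsep{0pt}
\item $\eta_1=\eta_2=0$, and $u_0$, $w_0$, $r$ are all small, the first two in Sobolev norms;
\item $\eta_1=\eta_2=0$, and $\chi$, $\xi$ are both small;
\item $n=2$, $\eta_1>0=\eta_2$, $m\ge2$, and $\xi$ is small;
\item $n=2$, $\eta_1,\eta_2>0$, $m\ge2$ and $l\ge\max\{3,3m/(2m-3)\}$.
\end{itemize}
The last condition on $l$ was relaxed to $l\ge3$ in \cite{XMX} and to $l>2$ by J.~Wang \cite{JW}. For $n\ge3$, the best large-data result known to us is also in \cite{JW}. It requires $\eta_1,\eta_2>0$ and
\begin{equation}\label{old}
m>n/2+1\quad\text{and}\quad l>n/2+1.
\end{equation}
See \cite{CCJ} for a recent account and for a parabolic-elliptic variant.

We also recall what is known for the chemotaxis-consumption system
\begin{equation}\label{cons}
u_t=\Delta u-\chi\nn\cdot(u\nn w),\qquad w_t=\Delta w-uw.
\end{equation}
Weighted $L^p$ estimates give boundedness when $\chi\|w_0\|_{L^\yy}$ is small \cite{Tao,BK}, and the system has an entropy \cite{DLM,W12}. Recently Shi, Wang and Yang \cite{SWY} proved global existence for \eqref{cons} with large data in all dimensions, with bounds on finite time intervals. They localize the entropy and use the fact that $w$ flattens under parabolic blow-up. In \eqref{sys}, consumption by $v$ destroys the entropy structure. Moreover, the scaling $(u,v,w)\mapsto(\rho^2u,\rho^2v,w)(\rho x,\rho^2t)$, which preserves \eqref{cons}, multiplies the taxis term of $v$ by the large factor $\rho^{-2}$. The degradation of $v$ is multiplied by $\rho^{4-2l}$, so it balances diffusion at $l=2$ and taxis at $l=3$.

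We write $\|\cdot\|_p$ for the norm of $L^p(\oo)$, and $C,c$ for positive constants that may change from line to line. We always assume that
\[
u_0,v_0,w_0\in W^{1,\yy}(\oo)\ \text{ are nonnegative and not identically zero},
\]
and we set $Q=\max\{\|w_0\|_\yy,\mu^{-1}\sup r\}$. Let $M_1=\|u_0\|_1$ if $\eta_1=0$ and $M_1=\max\{\|u_0\|_1,|\oo|\}$ if $\eta_1>0$, and define $M_2$ in the same way from $v_0$ and $\eta_2$. The classical solution of \eqref{sys} (see Lemma \ref{loc}) is called \emph{global and bounded} if it exists for all $t>0$ and
\[
\sup_{t>0}\big(\|u(\cdot,t)\|_{W^{1,p}(\oo)}+\|v(\cdot,t)\|_{W^{1,p}(\oo)}+\|w(\cdot,t)\|_{W^{1,p}(\oo)}\big)<\yy\quad\text{for all }p\in[1,\yy).
\]

The first result needs no growth sources. It replaces the simultaneous smallness conditions of \cite{WW} by a condition on one product, which involves no derivatives.

\begin{theo}\label{t1}
Let $n\ge2$, $m,l>1$, $q>n$ and $L\ge1$. There is $\ep=\ep(n,\oo,m,q,L)>0$ with the following property. If each of
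\[
\chi,\ \xi,\ \lm,\ \mu,\ \eta_1,\ \eta_2,\ Q,\ \|u_0\|_{W^{1,q}(\oo)},\ \|v_0\|_\yy,\ \|w_0\|_{W^{1,q}(\oo)}
\]
is at most $L$, and if
\begin{equation}\label{small}
\chi\xi\lm QM_1M_2\le\ep,
\end{equation}
then the solution of \eqref{sys} is global and bounded.
\end{theo}

The second result holds for arbitrary data and coefficients. Cubic degradation of the exploiters alone prevents blow-up in every dimension.

\begin{theo}\label{t2}
Let $n\ge2$, $\eta_1\ge0$, $\eta_2>0$ and $m>1$. If $l\ge3$ or $l>n/2+1$, then the solution of \eqref{sys} is global and bounded.
\end{theo}

Finally, every superquadratic exponent is admissible under either of two explicit conditions. Neither involves $n$, $\oo$, $\xi$, $\lm$, $u_0$ or $v_0$.

\begin{theo}\label{t3}
Let $n\ge2$, $\eta_1\ge0$, $\eta_2>0$, $m>1$ and $l>2$. If
\[
\text{\rm(a)}\ \ \chi Q<\pi,\qquad\text{or}\qquad\text{\rm(b)}\ \ \eta_1>0\ \text{ and }\ (m-1)(l-2)>1,
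\]
then the solution of \eqref{sys} is global and bounded.
\end{theo}

\begin{remark}\rm
For $\eta_1=\eta_2=0$, condition \eqref{small} holds as soon as \emph{any one} of $\chi$, $\xi$, $\lm$, $Q$, $\|u_0\|_1$, $\|v_0\|_1$ is small. Thus Theorem \ref{t1} contains the first three results of \cite{WW} listed above, whose thresholds also depend on the size of the remaining data. Theorem \ref{t2} contains the fourth one and the existence theorems of \cite{XMX,JW}. It removes the first condition in \eqref{old}, and for $n\ge4$ it weakens the second to $l\ge3$.
\end{remark}

\begin{remark}\rm
We do not decide whether \eqref{small} can be dropped when $\eta_2=0$. For $n\ge3$ and large data we also leave open the case $l\le2$, and those exponents $l>2$ outside Theorem \ref{t2} for which neither (a) nor (b) holds. No optimality is claimed for the numbers $3$ and $\pi$.
\end{remark}

Section 2 collects linear estimates. In Section 3 we show that the foragers cannot concentrate as long as $v^2$ is dominated by $u$ in an averaged, scale-invariant sense (Lemma \ref{key}), and we deduce Theorem \ref{t1} by a continuity argument like that of \cite{WW}. The flattening of $w$ and the normalized local entropy estimate are adapted from \cite{SWY}. We combine them with potential estimates and a Liouville argument for sequences, which tolerates the second consumer and gives bounds uniform in time. In Section 4 we obtain the domination of $v^2$ by $u$ from cubic degradation, by testing the exploiter equation with a negative power of the \emph{forager} density. This proves Theorem \ref{t2}. Theorem \ref{t3} is proved in Section 5.

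\section{Local existence and preliminaries}

Local solvability follows from Amann's theory \cite{Amann}; see \cite[Lemma 2.1]{TW} and \cite[Lemma 2.1]{JW}. The bounds come from the maximum principle and from integrating the first two equations.

\begin{lem}\label{loc}
There are $T_m\in(0,\yy]$ and a unique maximal classical solution of \eqref{sys} with $u,v,w\in\bigcap_{p>n}C([0,T_m);W^{1,p}(\oo))\cap C^{2,1}(\bar\oo\times(0,T_m))$. For $0<t<T_m$,
\[
u,v>0,\qquad 0<w\le Q,\qquad \|u(\cdot,t)\|_1\le M_1,\qquad\|v(\cdot,t)\|_1\le M_2.
\]
If $T_m<\yy$, then $(u,v,w)(\cdot,t)$ is unbounded in $W^{1,p}(\oo)$ as $t\to T_m$, for every $p>n$.
\end{lem}

Given a vertex $(x_0,t_0)\in\bar\oo\times(0,T]$ and $\rho>0$, we put
\[
P_\rho=(\oo\cap B_\rho(x_0))\times((t_0-\rho^2)_+,t_0),\qquad
\av{g}_\rho=\rho^{-n-2}\iint_{P_\rho}g,\qquad
[g]_{p,\rho}=\sup_{(x_0,t_0)}\av{|g|^p}_\rho^{1/p},
\]
and $[g]_p=[g]_{p,1}$. The supremum is over $\bar\oo\times(0,T]$, and no constant below depends on $T$. By covering, $[g]_{p,R\rho}\le C[g]_{p,\rho}$ for $R\ge1$.

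A \emph{cutoff for} $P_\rho$, $\rho\le1$, is a smooth function $0\le\zeta\le1$ that equals $1$ on $P_\rho$, vanishes if $|x-x_0|\ge2\rho$ or $t\le t_0-4\rho^2$, and satisfies
\[
\rho|\nn\zeta|+\rho^2(|D^2\zeta|+|\zeta_t|)\le C,\qquad\pl_\nu\zeta=0\ \text{ on }\pl\oo.
\]
To obtain the last property, compose an ordinary cutoff with a smooth map that is the normal projection onto $\pl\oo$ within distance $c\rho$ of $\pl\oo$ and the identity beyond distance $2c\rho$.

The Neumann heat kernel $\Gamma$ is symmetric and satisfies the standard bounds (see, e.g., \cite[Lemma 2.2]{SWY})
\begin{align}
&\Gamma(x,y,t)+\sqrt t\,|\nn_x\Gamma(x,y,t)|\le Ct^{-n/2}e^{-|x-y|^2/(Ct)},&&0<t\le2,\label{up}\\
&\Gamma(x,y,t)\ge c_\delta\rho^{-n},&&|x-y|\le\rho\le1,\quad\delta\rho^2\le t\le\rho^2.\label{low}
\end{align}

\begin{lem}\label{lin}
Let $z\ge0$ solve $z_t=\Delta z-\nn\cdot g+h$ in $\oo\times(0,T]$, with $\pl_\nu z=g\cdot\nu=0$, $z(\cdot,0)=z_0$ and $\|z(\cdot,t)\|_1\le M$.

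{\rm(i)} If $p>n+2$ and $h\le Lz$, then, with $\gamma=\frac12-\frac{n+2}{2p}$ and $C=C(\oo,p,L)$,
\[\sup z\le C\big(\|z_0\|_\yy+M+\min\{T,1\}^\gamma[g]_p\big).\]

{\rm(ii)} If $q>n$ and $1<p<q(n+2)/n$, then
\[[\nn z]_p\le C\big(\|z_0\|_{W^{1,q}(\oo)}+M+[g]_p+\sup|h|\big).\]

{\rm(iii)} If $g=0$, $z\le Z$, $z_0\in C^2(\bar\oo)$, $\pl_\nu z_0=0$ and $1<p<\yy$, then, uniformly in $\rho\in(0,1]$,
\[
[z_t]_{p,\rho}+[D^2z]_{p,\rho}\le C\big([h]_{p,\rho}+Z\rho^{-2}+\|z_0\|_{C^2}\big),\qquad
[\nn z]_{2p,\rho}^2\le CZ\big([D^2z]_{p,\rho}+Z\rho^{-2}\big).
\]
\end{lem}
\begin{proof}
For (i), apply Duhamel's formula to $e^{-Lt}z$ from the time $(t-1)_+$. By \eqref{up}, the norm of $\nn_y\Gamma(x,\cdot,\cdot)$ in $L^{p'}(\oo\times(0,s))$ is at most $Cs^\gamma$ for $s\le1$, and the claim follows.

For (ii), estimate $\nn z$ on $((t_0-1)_+,t_0)$ by Duhamel's formula from $(t_0-2)_+$. The bound $\|\nn e^{t\Delta}z_0\|_p\le Ct^{-\frac n2(\frac1q-\frac1p)_+}\|\nn z_0\|_q$ of \cite[Lemma 1.3]{W10} is $p$-integrable on $(0,2)$. The map $g\mapsto\nn\int_0^te^{(t-s)\Delta}\nn\cdot g\,ds$ is bounded on $L^p(\oo\times(0,2))$, by maximal regularity and the boundedness of $\nn(1-\Delta)^{-1/2}$ on $L^p$ and $L^{p'}$. The other terms are controlled by \eqref{up}.

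Part (iii) consists of the local $W^{2,1}_p$ estimate \cite[Chapter IV]{LSU} for $z-z_0$ and the Gagliardo-Nirenberg inequality, applied on unit cylinders of $\rho^{-1}\oo$. These domains are uniformly smooth for $\rho\le1$.
\end{proof}

The next criterion is essentially contained in \cite[Section 3]{JW}. We include the short proof.

\begin{lem}\label{ext}
If $\sup u$ and $[v]_p$ are bounded independently of $T<T_m$ for some $p>n/2+1$, then the solution is global and bounded.
\end{lem}
\begin{proof}
Restarting at a positive time, we may assume that the data are $C^2$ and satisfy the boundary condition. Lemma \ref{lin}(iii) bounds $[D^2w]_p$ and $[\nn w]_{2p}$, and then (ii) bounds $[\nn u]_{2p}$. Fix $p_0\in(n+2,2p)$ and let $1/s=1/p_0-1/(2p)$. By (i), the number $V=\max_{\bar\oo\times[0,T]}v$ satisfies
\[V\le C+C[v]_s[\nn u]_{2p}\le C+CV^{1-1/s}.\]
So $v$ is bounded, and we may now take any $p<\yy$. Part (ii) bounds $[\nn v]_p$, and (iii), applied to $u$ and then to $v$, bounds the whole solution in $W^{2,1}_p$ on time intervals of length at most one. For $p>n+2$ this bounds the gradients, and Lemma \ref{loc} applies.
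\end{proof}

\section{Proof of Theorem \ref{t1}}

In Lemmas \ref{flat}--\ref{ubd} we write $(u,v,w)$ for $(\lm u,\lm v,\chi w)$. Then, for a suitable $\Lambda\ge1$,
\begin{equation}\label{norm}
\left\{\begin{array}{ll}
u_t=\Delta u-\nn\cdot(u\nn w)+f,\quad&f\le\Lambda u,\quad\|u(\cdot,t)\|_1\le\Lambda,\\[1mm]
w_t=\Delta w-(u+v)w+b,&|b|\le\Lambda,\quad0<w\le\Lambda.
\end{array}\right.
\end{equation}
These lemmas do not use the equation for $v$. Fix $\tau\in(0,1]$ and a vertex $(x_0,t_0)$ with $t_0\ge\tau$. Unless stated otherwise, constants depend only on $n,\oo,\Lambda,\tau$. For $j\ge-1$ let $\rho_j=2^{-j-2}\sqrt\tau$, and define the scale-invariant quantities
\[
a_j=\rho_j^2\av{u}_{\rho_j},\qquad d_j=\rho_j\av{|\nn w|}_{\rho_j},\qquad e_j=\rho_j^4\av{v^2}_{\rho_j},\qquad F_j=\rho_j^3\av{u|\nn w|}_{\rho_j}.
\]
Let $\Phi$ be the supremum of $F_0$ over $x_0\in\bar\oo$, with $t_0$ fixed.

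We begin with three consequences of the sign of the consumption term.

\begin{lem}\label{flat}
{\rm(i)} For $\rho\le\rho_{-1}$ we have $\av{w^{-1/2}|\nn w|^2+(u+v)w}_\rho\le C\rho^{-2}$. In particular, $d_j\le C$.

{\rm(ii)} For each $\ep>0$, at most $C_\ep$ indices $j$ satisfy $d_j>\ep$.

{\rm(iii)} If $u\le U$ in $\oo\times(t_0-\tau,t_0)$, then $F_j\le C(U\rho_j^2)^{3/4}$ and $\Phi\le CU^{3/4}$.
\end{lem}
\begin{proof}
(i) Let $\zeta$ be a cutoff for $P_\rho$. Testing the $w$-equation with $w^{1/2}\zeta^2$ and dropping the consumption term gives
\[\iint w^{-1/2}|\nn w|^2\zeta^2\le C\iint(|\nn\zeta|^2+|\zeta_t|+\zeta)\le C\rho^n.\]
Testing with $\zeta^2$ then gives $\iint(u+v)w\zeta^2\le C\rho^n$.

(ii) Since $(\pl_t-\Delta)w^2+2|\nn w|^2\le2\Lambda^2$, Duhamel's formula yields
\[\int_{t_0-\tau}^{t_0}\int_\oo\Gamma(x_0,y,t_0-s)|\nn w(y,s)|^2\,dy\,ds\le C.\]
Fix $\delta\in(0,1)$, and let $E_j$ be the part of this integral where $\delta\rho_j^2<t_0-s<\rho_j^2$. These time intervals have bounded overlap, so $\sum_jE_j\le C_\delta$. Split $P_{\rho_j}$ at the time $t_0-\delta\rho_j^2$. Using the Cauchy-Schwarz inequality, with (i) on the later part and \eqref{low} on the earlier part, we find $d_j\le C\sqrt\delta+C_\delta\sqrt{E_j}$. It remains to choose $\delta$ with $C\sqrt\delta\le\ep/2$.

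(iii) By (i), $\av{u^2w^{1/2}}_\rho\le CU^{3/2}\av{uw}_\rho^{1/2}\le CU^{3/2}\rho^{-1}$. Hence
\[\av{u|\nn w|}_\rho\le\av{u^2w^{1/2}}_\rho^{1/2}\av{w^{-1/2}|\nn w|^2}_\rho^{1/2}\le CU^{3/4}\rho^{-3/2}.\qedhere\]
\end{proof}

Next we bound $u$ and $\nn w$ at one scale by their sources at the larger scales.

\begin{lem}\label{pot}
For $k\ge1$,
\begin{align}
a_k&\le C\rho_k^2(1+\Phi)+C\sum_{j=0}^{k-1}4^{j-k}F_j,\label{pa}\\
d_k&\le C\rho_k+C\sum_{j=0}^{k-1}2^{j-k}\min\{1,a_j+\sqrt{e_j}\},\label{pd}\\
u(x_0,t_0)&\le C(1+\Phi)+C\sum_{j\ge0}\rho_j^{-2}F_j.\label{pu}
\end{align}
\end{lem}
\begin{proof}
For $g\ge0$ let
\[\mathcal Ig(x,t)=\int_{t_0-\rho_0^2}^t\int_\oo\big(|x-y|+\sqrt{t-s}\big)^{-n-1}g(y,s)\,dy\,ds.\]
Duhamel's formula from the time $t_0-\rho_0^2$ and \eqref{up} show that, on $\overline{P_{\rho_1}}$,
\[u\le C+C\mathcal I(u|\nn w|),\qquad|\nn w|\le C+C\mathcal I((u+v)w).\]
Let $(x,t)\in P_{\rho_k}$. The kernel of $\mathcal I$ is bounded for $(y,s)\notin P_{\rho_0}$. It is at most $C\rho_j^{-n-1}$ for $(y,s)\in P_{\rho_j}\setminus P_{\rho_{j+1}}$ with $j\le k-2$. For $(y,s)\in P_{\rho_{k-1}}$, its integral over $(x,t)\in P_{\rho_k}$ is at most $C\rho_k$. Therefore
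\[\av{\mathcal Ig}_{\rho_k}\le C\int_{t_0-\rho_0^2}^{t_0}\int_\oo g+C\sum_{j=0}^{k-1}\rho_j\av{g}_{\rho_j}.\]
With $g=u|\nn w|$ this gives \eqref{pa}. For $g=(u+v)w$, Lemma \ref{flat}(i) shows that the first term is bounded and that $\rho_j^2\av g_{\rho_j}\le C\min\{1,a_j+\sqrt{e_j}\}$, which gives \eqref{pd}. Dividing \eqref{pa} by $\rho_k^2$ and letting $k\to\yy$, we get \eqref{pu}.
\end{proof}

The flux is in turn controlled, with a small factor wherever $w$ is flat. Part (i) rests on the entropy of \eqref{cons}, localized in the manner of \cite[Sections 2 and 4]{SWY}. Part (ii) uses a trigonometric weight in the spirit of \cite{BK}, and is needed only in Section 5.

\begin{lem}\label{flux}
Let $\sigma=1/(n+1)$ and $j\ge0$.

{\rm(i)} We have $F_j\le Cd_j^\sigma(a_{j-1}+d_{j-1}^2+e_{j-1}+\rho_j^4)$.

{\rm(ii)} If $w\le w^*<\pi$, then $F_j\le Cd_j^\sigma a_{j-1}$, where $C$ also depends on $w^*$.
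\end{lem}
\begin{proof}
Let $K=a_{j-1}+d_{j-1}^2+e_{j-1}+\rho_j^4$ in case (i), and $K=a_{j-1}$ in case (ii). With $\rho=\rho_j$, replace $(u,v,w)$ by $(\rho^2u,\rho^2v,w)(x_0+\rho x,t_0+\rho^2t)$, and denote the images of $P_\rho,P_{2\rho}$ by $P_1,P_2$. The $u$-equation keeps its form, and $w_t=\Delta w-uw+h$ with $h=\rho^2b-vw$. By Lemma \ref{flat}(i) and the choice of $K$,
\begin{equation}\label{data}
\iint_{P_2}|\nn w|^2\le C,\quad\iint_{P_2}u\le CK,\quad\text{and in case (i)}\quad\iint_{P_2}h^2+\Big(\iint_{P_2}|\nn w|\Big)^2\le CK.
\end{equation}
The curvature, trace and Sobolev constants of the dilated domain are bounded uniformly in $\rho\le1$. Let $\zeta$ be the rescaled cutoff, $k=2n+8$, $\vp=\zeta^k$ and $G=u+K$. Put
\[
I=\int\frac{|\nn u|^2}G\vp,\qquad J=\int u|\nn w|^2\vp,\qquad
R=\int\Big(G\Big(2+\ln\frac GK\Big)^2+K|\nn w|^2\Big)\zeta^{k-2}.
\]

{\it Step 1: The entropy of $u$.} Let $H=G(1+\ln(G/K))$. As a function of $u$ it satisfies $H\ge G$, $H'=2+\ln(G/K)>0$ and $H''=1/G$. Thus
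\[
\frac d{dt}\int H\vp+I\le\int\Big(1-\frac KG\Big)\nn u\cdot\nn w\,\vp+\int H'(|\nn u|+u|\nn w|)|\nn\vp|+\int(H|\vp_t|+\Lambda H'u\vp).
\]
Since $K\le G$, Young's inequality gives, for every $\ep>0$,
\begin{equation}\label{ent}
\frac d{dt}\int H\vp+I\le\int\nn u\cdot\nn w\,\vp+\ep(I+J)+C_\ep R.
\end{equation}

{\it Step 2: The cross term in case} (i). Let $z=w+\frac12$, $E=|\nn w|^2/(2z)$ and $S=-uw+h$. As $S$ is $C^1$ in $x$, we have $w\in L^2(H^3)\cap H^1(H^1)$ locally in time, and
\[(\pl_t-\Delta)E+z|D^2\ln z|^2=\frac{\nn w\cdot\nn S}z-\frac{|\nn w|^2S}{2z^2}.\]
The contribution of $-uw$ to the right-hand side is at most
\[
-\nn u\cdot\nn w+\frac{\nn u\cdot\nn w}{2z}-\frac{u|\nn w|^2}{2z}
\le-\nn u\cdot\nn w+\frac{|\nn u|^2}{2G}-\frac{u|\nn w|^2}{4z}+\frac K2|\nn w|^2.
\]
Set $W=\int(|D^2w|^2+|\nn w|^4)\vp$ and $R'=\int(h^2+|\nn w|^2)\zeta^{k-2}$. From
\[\int z|\nn\ln z|^4\vp=-\int z\,\nn\cdot(\vp|\nn\ln z|^2\nn\ln z),\qquad D^2w=zD^2\ln z+\frac{\nn w\otimes\nn w}z\]
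and Young's inequality we get $W\le C\int z|D^2\ln z|^2\vp+CR'$. After an integration by parts, the contribution of $h$, integrated against $\vp$, is at most
\[C\int|h|\big((|D^2w|+|\nn w|^2)\vp+|\nn w||\nn\vp|\big)\le\ep W+C_\ep R'.\]
The Neumann condition implies $\pl_\nu E\le C|\nn w|^2$ on the boundary. The $W^{1,1}$ trace inequality therefore gives
\[\int\vp\Delta E\le C\int\big(|\nn(|\nn w|^2\vp)|+|\nn w|^2\vp\big)+\int|\nn E||\nn\vp|\le\ep W+C_\ep R'.\]
Adding these estimates to \eqref{ent} and fixing $\ep$ small, we obtain
\begin{equation}\label{ent1}
\frac d{dt}\int(H+E)\vp+c(I+J+W)\le C(R+R').
\end{equation}

{\it Step 3: The cross term in case} (ii). Fix $\alpha>\frac12$ with $\alpha w^*<\frac\pi2$, and let $\psi(w)=-\ln\cos(\alpha w)$. Then $\psi,\psi'\ge0$ and $\psi''=\alpha^2+\psi'^2$. The whole consumption term has a good sign, so
\[\frac d{dt}\int u\psi\vp\le-\int\big(2\psi'\nn u\cdot\nn w+(\psi''-\psi')G|\nn w|^2\big)\vp+\ep(I+J)+C_\ep R.\]
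Here we replaced $u$ by $G$ at the cost of $CR$. The quadratic form
\[\frac{|\nn u|^2}G-(1-2\psi')\nn u\cdot\nn w+(\psi''-\psi')G|\nn w|^2\]
in $G^{-1/2}\nn u$ and $G^{1/2}\nn w$ is uniformly positive definite, since its coefficients are bounded and $4(\psi''-\psi')-(1-2\psi')^2=4\alpha^2-1>0$. With \eqref{ent} we get
\begin{equation}\label{ent2}
\frac d{dt}\int(H+u\psi)\vp+c(I+J)\le CR.
\end{equation}

{\it Step 4: Absorption.} Let $g=(G+|\nn w|^2)/K$ in case (i) and $g=G/K$ in case (ii). Then $g\ge1$, and $\iint_{P_2}\sqrt g\le C$ by \eqref{data}. Put $Y=\iint g^{1+\frac1{2n+4}}\zeta^{k-2}$, which is finite. Integrating \eqref{ent1} or \eqref{ent2} in time and using \eqref{data}, we find
\[\sup_t\int g\vp+\iint\Big(|\nn\sqrt{g\vp}|^2+\frac uK|\nn w|^2\vp\Big)\le C(1+Y).\]
The parabolic Sobolev inequality gives $\iint(g\vp)^{1+2/n}\le C(1+Y)^{1+2/n}$. With $\beta=\frac{n+3}{n+4}$ and $\vartheta=\frac{n\beta}{n+2}$, the integrand of $Y$ equals $\big((g\vp)^{1+2/n}\big)^\vartheta(\sqrt g)^{1-\vartheta}$. H\"older's inequality yields $Y\le C(1+Y)^\beta$, so $Y\le C$. Finally,
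\[
\frac{F_j}K=\iint_{P_1}\frac uK|\nn w|\le\Big(\iint_{P_1}\frac uK|\nn w|^2\Big)^{\frac n{2n+2}}\Big(\iint_{P_1}g^{1+\frac2n}\Big)^{\frac n{2n+2}}\Big(\iint_{P_1}|\nn w|\Big)^{\frac1{n+1}}\le Cd_j^\sigma.\qedhere
\]
\end{proof}

We can now exclude concentration of the foragers.

\begin{lem}\label{key}
Fix $\Lambda,\tau,C_0$ and $p>n/2+1$. Consider solutions $(u_i,v_i,w_i)$ as in \eqref{norm} and vertices $(x_i,t_i)$, $t_i\ge\tau$, such that
\[U_i:=u_i(x_i,t_i)=\max_{\bar\oo\times[0,t_i]}u_i\to\yy.\]
Define $k_i$ by $1\le U_i\rho_{k_i}^2<4$. Let $a^i_j,d^i_j,e^i_j,F^i_j$ be the quantities of index $k_i+j$ for the $i$-th solution and vertex. Then the following conditions cannot both hold:
\begin{align}
&\av{v_i^p}_{\rho_{k_i}}^{1/p}\le C_0U_i\quad\text{for all large }i,\label{H1}\\
&\limsup_{i\to\yy}\,(e^i_j-C_0a^i_{j-1})\le0\quad\text{for every }j\in\mathbb Z.\label{H2}
\end{align}
\end{lem}
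\begin{proof}
Suppose that both hold. Constants may now depend on $C_0$ and $p$.

{\it Step 1: Limit sequences.} We have $k_i\to\yy$. By Lemma \ref{flat},
\begin{equation}\label{crude}
a^i_j\le C4^{-j},\qquad d^i_j\le C,\qquad F^i_j\le C2^{-3j/2},\qquad(1+\Phi_i)/U_i\to0,
\end{equation}
and by \eqref{H2} each $e^i_j$ is bounded in $i$. Along a subsequence the four quantities converge, for every $j\in\mathbb Z$, to limits $a_j,d_j,e_j,F_j$ with $e_j\le C_0a_{j-1}$. We pass to the limit in \eqref{pa}, \eqref{pd} and Lemma \ref{flux}(i), using dominated convergence in the sums. As $\min\{1,a\}\le\sqrt a$, we obtain
\begin{equation}\label{lim}
a_k\le C\sum_{j<k}4^{j-k}F_j,\quad d_k\le C\sum_{j<k}2^{j-k}\sqrt{a_j},\quad F_k\le Cd_k^\sigma(a_{k-1}+a_{k-2}+d_{k-1}^2)
\end{equation}
for all $k\in\mathbb Z$. The first inequality and \eqref{crude} give $a_k\le C2^{-3k/2}$. By Lemma \ref{flat}(ii), $d_k\to0$ as $k\to-\yy$.

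{\it Step 2: The limits vanish.} Given $\ep>0$, choose $k_*$ such that $d_k^\sigma\le\ep$ for $k\le k_*$. For $N\le k_*$, the number $S_N=\sup_{k\le N}2^{3(k-N)/2}a_k$ is finite. For $k\le N$, \eqref{lim} and $d_j\le C$ imply
\[a_k\le C\ep\sum_{j<k}4^{j-k}\big(2^{3(N-j)/2}S_N+1\big)\le C\ep\big(2^{3(N-k)/2}S_N+1\big).\]
Hence $S_N\le C\ep(S_N+1)$, and $a_N\le S_N\le1$ if $\ep$ is small. So $X=\sup_{k\le k_*}a_k$ is finite. Now \eqref{lim} gives $d_k^2\le CX$ and $F_k\le C\ep X$ for $k\le k_*$, and thus $X\le C\ep X$. For small $\ep$ it follows that $a_k=d_k=F_k=0$ for $k\le k_*$. By \eqref{lim} and induction, this holds for all $k\in\mathbb Z$.

{\it Step 3: The contradiction.} Dividing \eqref{pu} by $U_i$, we find
\begin{equation}\label{one}
1\le o(1)+C\sum_{j\ge-k_i}4^jF^i_j.
\end{equation}
For $j\le0$ we have $4^jF^i_j\le C2^{j/2}$. Let $j\ge0$ and $\beta=\min\{\frac12,2-\frac{n+2}p\}>0$. Since $p>2$, \eqref{H1} and H\"older's inequality give $(e^i_j)^{1/2}\le C2^{-\beta j}$. Then \eqref{pd} and \eqref{crude} yield $d^i_j\le C2^{-\beta j}$. As $u_i\le U_i$, we get $4^jF^i_j\le4d^i_j\le C2^{-\beta j}$. By Step 2 and dominated convergence, the right-hand side of \eqref{one} tends to zero, which is absurd.
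\end{proof}

\begin{lem}\label{ubd}
Let $p>n/2+1$ and $T<T_m$. If $[v]_p\le\Lambda$, and $u\le\Lambda$ for $t\le\min\{\tau,T\}$, then $u\le C(n,\oo,p,\Lambda,\tau)$ in $\bar\oo\times[0,T]$.
\end{lem}
\begin{proof}
Otherwise there are solutions and vertices as in Lemma \ref{key}. For $\rho\le1$ they satisfy $\rho^2\av{v_i^p}_\rho^{1/p}\le\Lambda\rho^{2-(n+2)/p}$. This gives \eqref{H1}. It also gives $e^i_j\to0$ for every $j$, and hence \eqref{H2}, contrary to Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We return to the original unknowns. Fix $n+2<p_0<p_1<p_2<q(n+2)/n$. Let $A>2L^2$, and suppose that $\lm v\le A$ on $[0,T]$ for some $T<T_m$. Constants $C$ depend only on $n,\oo,m,q,L$, and constants $C_A$ may also depend on $A$.

{\it Step 1: A bound for $u$.} Let $U(t)=\max_{\bar\oo\times[0,t]}u$. On $(0,t)$, Lemma \ref{lin}(ii) gives $[\nn w]_{p_2}\le C_A(1+U(t))$, and Lemma \ref{lin}(i) then gives
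\[U(t)\le C+C_At^\gamma U(t)(1+U(t)).\]
By continuity there is $\tau\in(0,1]$, depending only on these constants, such that $U(t)\le C$ for $t\le\min\{\tau,T\}$. Lemma \ref{ubd} yields $\lm u\le C_A$ on $[0,T]$. Since $r\le\mu Q$, we have $|w_t-\Delta w|\le C_AQ$. By Lemma \ref{lin}(ii) and \eqref{up},
\begin{equation}\label{gw}
[\nn w]_{p_2}\le C_A,\qquad\|\nn w(\cdot,t)\|_\yy\le C_AQ(1+t^{-1/2}).
\end{equation}
With $1/s=1/p_1-1/p_2$, Lemma \ref{lin}(i) gives $U(T)\le C+C_A[u]_s\le C+C_AU(T)^{1-1/s}$. Hence $U(T)\le C_A$.

{\it Step 2: The drift of $v$.} By \eqref{gw}, $[\xi\chi u\nn w]_{p_2}\le C_A$ and $[\xi\chi u\nn w]_1\le C_A\chi\xi QM_1$. By interpolation, $Y=[\chi u\nn w]_{p_1}$ satisfies
\[Y\le C_A,\qquad\xi Y\le C_A(\chi\xi QM_1)^\vartheta\]
for some $\vartheta=\vartheta(p_1,p_2)>0$. Lemma \ref{lin}(i) shows that $u\le C(1+Y)$, so that $\eta_1|u-u^m|\le C(1+Y)^m\le C+C_AY$. By Lemma \ref{lin}(ii),
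\[\xi[\nn u]_{p_1}\le C+C_A(\chi\xi QM_1)^\vartheta.\]

{\it Step 3: Improving the bound for $v$.} Now let $1/s=1/p_0-1/p_1$. Then $[\lm v]_s\le A^{1-1/s}(\lm M_2)^{1/s}$. Both $\lm M_2$ and $\chi\xi QM_1$ are at most $C$, and their product is at most $\ep$. Lemma \ref{lin}(i) therefore gives
\[\lm v\le C+C[\lm v]_s\,\xi[\nn u]_{p_1}\le C+CA^{1-1/s}+C_A\ep^{\min\{1/s,\vartheta\}}\quad\text{on }[0,T].\]
Choose first $A$ large and then $\ep$ small, so that the right-hand side is at most $A/2$. Since $\lm v_0<A/2$, continuity implies $\lm v\le A/2$ on $[0,T_m)$. Step 1 and Lemma \ref{ext} finish the proof.
\end{proof}

\section{Proof of Theorem \ref{t2}}

From now on $\eta_2>0$ and $l>2$, and the solution is fixed. Constants may depend on it, but not on $T<T_m$. Restarting at a positive time, we assume that the data are $C^2$ and satisfy the boundary condition. We put $\tau=\min\{1,T_m/2\}$, and again write $(u,v,w)$ for $(\lm u,\lm v,\chi w)$. Then \eqref{norm} holds with $f=\eta_1u-\kappa_1u^m$, and
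\begin{equation}\label{veq}
v_t=\Delta v-\xi_1\nn\cdot(v\nn u)+\eta_2v-\kappa_2v^l,
\end{equation}
where $\xi_1=\xi/\lm$, $\kappa_1=\eta_1\lm^{1-m}$ and $\kappa_2=\eta_2\lm^{1-l}$.

Degradation bounds a density by the rate at which its drift compresses it.

\begin{lem}\label{damp}
Let $k>1$, $\kappa>0$, $\eta\ge0$ and $(p-1)(k-1)\ge2$. Suppose that $z\ge0$ is a classical solution of
\[z_t=\Delta z-\nn\cdot(z\nn\psi)+\eta z-\kappa z^k,\qquad\pl_\nu z=\pl_\nu\psi=0,\]
with bounded initial value. Then, for all $\rho\in(0,1]$,
\[[z^{k-1}]_{p,\rho}\le C\big(\rho^{-2}+[\Delta\psi]_{p,\rho}+\rho^{-1}[\nn\psi]_{p,\rho}\big).\]
\end{lem}
\begin{proof}
Let $s=(p-1)(k-1)$ and $\vp=\zeta^{2p}$, where $\zeta$ is a cutoff for $P_\rho$. We test with $z^{s-1}\vp$ and use
\[-\int z^{s-1}\vp\,\nn\cdot(z\nn\psi)=-\frac{s-1}s\int z^s\vp\Delta\psi+\frac1s\int z^s\nn\psi\cdot\nn\vp.\]
The diffusion term is at most $C\rho^{-2}\int z^s\zeta^{2p-2}$, and the initial value contributes at most $C\rho^n$. Thus
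\[\kappa\iint(z^{k-1}\zeta^2)^p\le C\rho^n+C\iint(z^{k-1}\zeta^2)^{p-1}\big(\rho^{-2}+|\Delta\psi|+\rho^{-1}|\nn\psi|\big),\]
and Young's inequality gives the claim.
\end{proof}

As a result, an upper bound for $u$ determines a scale at which the whole solution is regular.

\begin{lem}\label{scale}
Let $l_*=\min\{l,3\}$. Suppose that $U\ge1$ and $u\le U$ on $[0,T]$, and put $\rho=U^{-1/(2l_*-4)}$. For each sufficiently large $p$ there is $C$, independent of $U$ and $T$, such that
\[
[v]_{p,\rho}+\kappa_1[u^{m-1}]_{p,\rho}\le C\rho^{-2},\qquad
[u_t]_{p,\rho}+[D^2u]_{p,\rho}+U^{-1}[\nn u]_{2p,\rho}^2\le CU\rho^{-2}.
\]
In particular, if $u$ is bounded on $[0,T_m)$, then the solution is global and bounded.
\end{lem}
\begin{proof}
Let $N=\rho^{-2}+[v]_{p,\rho}$. Since $U\le\rho^{-2}$, Lemma \ref{lin}(iii) gives $[D^2w]_{p,\rho}+[\nn w]_{2p,\rho}^2\le CN$. Hence $\kappa_1[u^{m-1}]_{p,\rho}\le CN$ by Lemma \ref{damp}; this is trivial if $\kappa_1=0$. For $X=[u_t]_{p,\rho}+[D^2u]_{p,\rho}$, Lemma \ref{lin}(iii) now yields
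\[X\le CUN+CN^{1/2}[\nn u]_{2p,\rho},\qquad[\nn u]_{2p,\rho}^2\le CU(X+UN).\]
Thus $X\le CUN$ and $[\nn u]_{2p,\rho}\le CUN^{1/2}$. Applying Lemma \ref{damp} to \eqref{veq}, we get
\[[v]_{p,\rho}^{l-1}\le C[v^{l-1}]_{p,\rho}\le CUN.\]
Also $\rho^{-2(l_*-1)}=U\rho^{-2}\le UN$. Therefore $N^{l_*-1}\le CUN$, that is, $N\le C\rho^{-2}$. This proves the estimates. The last assertion follows from Lemma \ref{ext}.
\end{proof}

For $l\ge3$ this scale is $U^{-1/2}$, the scale of Lemma \ref{key}. The bound just obtained for $v$ is scale-invariant but not small. The following lemma supplies the missing information.

\begin{lem}\label{dom}
Let $l\ge3$. Suppose that $t_i\ge\tau$ and $U_i=u(x_i,t_i)=\max_{\bar\oo\times[0,t_i]}u\to\yy$. Then \eqref{H1} and \eqref{H2} hold for some $C_0$ and $p>n/2+1$.
\end{lem}
\begin{proof}
Lemma \ref{scale} with $T=t_i$ and $U=U_i$ gives \eqref{H1}, because $U_i^{-1/2}\le\rho_{k_i}<2U_i^{-1/2}$.

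Fix $j\in\mathbb Z$, let $\rho=\rho_{k_i+j}$, and set $(\tilde u,\tilde v)=\rho^2(u,v)(x_i+\rho x,t_i+\rho^2t)$. We use $P_1$, $P_2$ and $\zeta$ as in the proof of Lemma \ref{flux}. As $i\to\yy$ we have $\rho\to0$. By Lemma \ref{scale},
\begin{equation}\label{L2}
\tilde v,\ \tilde u_t,\ D^2\tilde u,\ |\nn\tilde u|^2\quad\text{are bounded in }L^2(P_2),\text{ uniformly in }i.
\end{equation}
Since $l\ge3$, we have $\eta_2v-\kappa_2v^l\le C-\frac{\kappa_2}2v^3$. Multiplying \eqref{veq} by $\rho^6$ gives
\begin{equation}\label{qs}
\rho^2(\tilde v_t-\Delta\tilde v)+\frac{\kappa_2}2\tilde v^3\le-\xi_1\nn\cdot(\tilde v\nn\tilde u)+C\rho^6.
\end{equation}
Fix $\delta>0$, put $G=\tilde u+\delta$, and test \eqref{qs} with $\omega=G^{-1/2}\zeta^3$. Since $\pl_\nu\omega=0$ and the term at the final time is nonnegative, \eqref{L2} shows that
\[\rho^2\iint(\tilde v_t-\Delta\tilde v)\omega\ge-\rho^2\iint\tilde v(\omega_t+\Delta\omega)\ge-C_{j,\delta}\,\rho^2.\]
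The weight $\omega$ decreases with $\tilde u$, so the main part of the taxis term has a good sign:
\begin{align*}
\iint\tilde v\nn\tilde u\cdot\nn\omega&=-\frac12\iint\tilde vG^{-3/2}|\nn\tilde u|^2\zeta^3+3\iint\tilde vG^{-1/2}\zeta^2\nn\tilde u\cdot\nn\zeta\\
&\le C\iint\tilde vG^{1/2}\zeta=C\iint_{P_2}(\tilde v^3\omega)^{1/3}G^{2/3}.
\end{align*}
By Young's inequality, $\iint\tilde v^3\omega\le C\iint_{P_2}G+o(1)$ as $i\to\yy$, where $C$ is independent of $j$ and $\delta$. As $\tilde v^2\le\tilde v^3G^{-1/2}+G$, we conclude that
\[e^i_j=\iint_{P_1}\tilde v^2\le Ca^i_{j-1}+C\delta+o(1).\]
Letting $i\to\yy$ and then $\delta\to0$ proves \eqref{H2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{scale} it suffices to bound $u$. If $l>n/2+1$, integrating \eqref{veq} gives $[v]_l\le C$, and Lemma \ref{ubd} applies. If $l\ge3$ and $u$ were unbounded, there would be vertices as in Lemma \ref{dom}, in contradiction to Lemma \ref{key}.
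\end{proof}

\section{Proof of Theorem \ref{t3}}

We keep the notation of Section 4. Under condition (a), the averages of $u$ grow more slowly than any power of the inverse scale, whatever the exploiters do.

\begin{lem}\label{slow}
Let $\chi Q<\pi$. For each $\theta>0$ there is $C_\theta$ such that $\av u_{\rho_k}\le C_\theta\rho_k^{-\theta}$ for all $k\ge0$ and all vertices with $t_0\ge\tau$.
\end{lem}
\begin{proof}
Put $A_k=\av u_{\rho_k}$. The mass bound and Lemma \ref{flux}(ii) give $A_{-1}+A_0+\Phi\le C$. By \eqref{pa} and Lemma \ref{flux}(ii),
\[A_k\le B_k:=C+C\sum_{j=0}^{k-1}d_j^\sigma A_{j-1},\qquad k\ge-1.\]
The sequence $B_k$ is nondecreasing, so $B_{k+1}\le(1+Cd_k^\sigma)B_k$ for $k\ge0$. By Lemma \ref{flat} these factors are bounded, and at most $C_\theta$ of them exceed $2^\theta$. Hence $B_k\le C_\theta2^{\theta k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{t2} we may assume $2<l<3$, and by Lemma \ref{scale} it suffices to bound $u$. If $u$ is unbounded, there are vertices with $t_0\ge\tau$ for which $U=u(x_0,t_0)=\max_{\bar\oo\times[0,t_0]}u$ is arbitrarily large. Apply Lemma \ref{scale} with $T=t_0$, $\rho=U^{-1/(2l-4)}$ and a large $p>n+2$. The functions $U^{-1}u(x_0+\rho x,t_0+\rho^2t)$ are bounded in $W^{2,1}_p$ on unit cylinders, and hence uniformly H\"older continuous there. So there is $c\in(0,1)$, independent of $U$, such that
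\begin{equation}\label{half}
u\ge U/2\quad\text{in }P_{c\rho}.
\end{equation}

In case (a), choose $k$ with $c\rho/2<\rho_k\le c\rho$. Then \eqref{half} and Lemma \ref{slow} with $\theta=l-2$ give
\[U\le C\av u_{\rho_k}\le C\rho^{-(l-2)}=CU^{1/2}.\]
In case (b) we have $\kappa_1>0$, and \eqref{half} and Lemma \ref{scale} give
\[U^{m-1}\le C[u^{m-1}]_{p,\rho}\le C\rho^{-2}=CU^{1/(l-2)},\]
where $m-1>1/(l-2)$. Both inequalities fail for large $U$, so $u$ is bounded.
\end{proof}

\end{document}
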